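\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Bas}{\mathcal B}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\lev}{\operatorname{lev}}

\title{Basis number is logarithmic in the Hadwiger number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

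\begin{abstract}
The basis number $\bn(G)$ is the least $b$ such that the cycle space of $G$ has a basis using no edge more than $b$ times. Knauer recently showed that it is at most logarithmic in the number of vertices, in the cycle rank, and in the Euler genus. We prove that every $K_t$-minor-free graph satisfies $\bn(G)=O(\log t)$. This implies all three bounds, and it replaces the polynomial bound of Geniet and Giocanti by one of optimal order. The main step is the bound $O(\log k)$ for graphs of treewidth $k$, for which $O(k^5)$ was known and $O(k)$ was conjectured by Miraftab, Morin and Yuditsky. As a consequence, the largest basis number of a subgraph of $G$ is, up to absolute constant factors, the logarithm of the Hadwiger number of $G$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Graphs are finite and may have parallel edges. The \emph{cycle space} $\Z(G)\subseteq\F_2^{E(G)}$ consists of the edge sets in which all degrees are even, and its bases are the \emph{cycle bases} of $G$. The \emph{charge} $\ch_{\Bas}(e)$ of an edge $e$ in a family $\Bas$ of edge sets is the number of members containing $e$, and the largest charge is the \emph{congestion} of $\Bas$. Schmeichel~\cite{Schmeichel} defined the \emph{basis number} $\bn(G)$ as the smallest congestion of a cycle basis. By a theorem of Mac Lane~\cite{MacLane}, the graphs with $\bn(G)\le2$ are exactly the planar ones.

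Two kinds of upper bounds are known. The first depends on the size or the genus of the graph. Freedman and Hastings~\cite{FH} proved $O(\log^2n)$ for $n$-vertex graphs, and Lehner and Miraftab~\cite{LM} proved $O(\log^2g)$ for Euler genus $g$. Answering a question of Bazargani et al.~\cite{Bazargani}, Knauer~\cite{Knauer} obtained the optimal orders $O(\log n)$ and $O(\log g)$, as well as $O(\log\beta)$ for cycle rank $\beta$. Long, Pettie and Saranurak~\cite{LPS} made the $n$-vertex bound algorithmic.

The second kind depends on structural parameters, which can stay bounded while $n$, $\beta$ and $g$ grow. Here only polynomial estimates were available. Miraftab, Morin and Yuditsky~\cite{MMY} showed that pathwidth $k$ implies $\bn(G)\le4k$. Geniet and Giocanti~\cite{GG} proved that the basis number is bounded on every proper minor-closed class. Together with~\cite{MMY}, their argument gives $O(k^5)$ for treewidth $k$, and $O(t^c)$ with $c\le32210$ for $K_t$-minor-free graphs. Miraftab, Morin and Yuditsky~\cite[Section~3]{MMY} conjectured that the treewidth bound can be lowered to $O(k)$.

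We show that a single logarithmic bound covers both kinds. The \emph{Hadwiger number} $h(G)$ is the largest $t$ such that $K_t$ is a minor of $G$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $\bn(G)\le C\log h(G)$ for every graph $G$ with $h(G)\ge2$.
\end{theorem}

Since $h(G)\le n$, $h(G)=O(1+\sqrt\beta)$ and $h(G)=O(1+\sqrt g)$, this strengthens the three graph theorems of~\cite{Knauer}. The $n$-vertex theorem is an input to our proof, where it is applied only to graphs whose order is polynomial in $h(G)$. Most of the work goes into the following special case, which proves the conjecture of~\cite{MMY} with an exponentially smaller bound.

\begin{theorem}\label{thm:tw}
There is an absolute constant $C_{\rm tw}$ such that every graph $G$ of treewidth at most $k$, where $k\ge2$, satisfies $\bn(G)\le C_{\rm tw}\log k$.
\end{theorem}

Excluded minors are then handled by a statement that does not involve congestion. DeVos et al.~\cite{DeVos} proved that the edges of a $K_t$-minor-free graph can be covered by two subgraphs of bounded treewidth. We show that two such subgraphs can also generate the cycle space.

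\begin{theorem}\label{thm:two}
There is an absolute constant $c$ such that every $K_t$-minor-free graph $G$, where $t\ge2$, has subgraphs $G_1,G_2$ of treewidth at most $t^c$ with $\Z(G)=\Z(G_1)+\Z(G_2)$.
\end{theorem}

Cubic graphs of logarithmic girth show that the orders in Theorems~\ref{thm:main} and~\ref{thm:tw} cannot be improved, by the girth argument of Banks and Schmeichel~\cite{BS}. A large clique minor does not itself force a large basis number, because $\bn(K_n)\le3$~\cite{Schmeichel}. Once subgraphs are taken into account, however, Theorem~\ref{thm:main} is sharp for every graph.

\begin{corollary}\label{cor:hereditary}
Every graph $G$ with $h(G)\ge3$ satisfies
\[
\max\{\bn(H):H\subseteq G\}=\Theta(\log h(G)),
\]
with absolute implied constants.
\end{corollary}

\subsection*{The new ingredient}
A graph of treewidth $k$ and bounded degree contains a subgraph $K$ of order $k^{O(1)}$ with very few vertices of attachment. We replace $K$ by a tree, take a cycle basis of the smaller graph, reroute its cycles through $K$, and add a cycle basis of $K$. The difficulty is that an edge may take part in arbitrarily many such steps. A step therefore must not increase the congestion at all, and the rerouting has to free a constant fraction of the capacity of every edge on a cycle of $K$.

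To achieve this we strengthen the induction hypothesis. Besides allowing at most $\lambda$ basis cycles on each edge, we allow at most $7\lambda/4$ through each vertex. If two vertices of attachment have a common neighbour in the replacing tree, then either one of them is underused or many cycles run directly between them. A residual network tells us which vertices should share a neighbour so that both alternatives save capacity. Since $K$ has polynomial order, the savings pay both for the cycle basis of $K$ and for the rounding errors once $\lambda$ is a large multiple of $\log k$.

Our choice of $K$ is in the spirit of the well-linked decompositions of R\"acke~\cite{Racke} and of Chekuri, Khanna and Shepherd~\cite{CKS}. The analysis through distances follows the method of Leighton and Rao~\cite{LR}, and the rounding is that of Raghavan and Thompson~\cite{RT}. We make no attempt to optimize constants.

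\section{Cycle bases and routings}\label{sec:prelim}

Logarithms are to base $2$, except for $\ln$. We exclude loops, each of which would simply form its own basis element. For a vertex set $A$, let $\delta(A)$ be the set of edges with exactly one end in $A$, let $N(A)$ be the set of their ends outside $A$, and let $\partial A$ be the set of their ends inside $A$.

We use two standard facts. First, any family spanning $\Z(G)$ can be turned into a basis of simple cycles without raising any charge: split its members into edge-disjoint cycles and select a basis. Second, contracting a forest does not increase the basis number, since restriction to the remaining edges is an isomorphism of cycle spaces.

\begin{theorem}[Knauer {\cite[Theorem~1.1]{Knauer}}]\label{thm:knauer}
For some absolute constant $C_0$, all graphs $G$ on $n\ge2$ vertices have $\bn(G)\le C_0\log n$.
\end{theorem}

Let $X$ be a set of vertices of a connected graph. A \emph{demand} on $X$ assigns a number $t_{xy}\ge0$ to each unordered pair of distinct vertices of $X$, subject to
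\[
t(x):=\sum_{y}t_{xy}\le1\qquad(x\in X).
\]
A \emph{routing} specifies a random $x$--$y$ path $P_{xy}$ for every pair. The \emph{load} of an edge $e$ is $\sum t_{xy}\Pr(e\in P_{xy})$. The load of a vertex $v$ is $\sum t_{xy}\Pr(v\text{ is an internal vertex of }P_{xy})$.

Let $Q$ be a set of edges or a set of vertices. Given lengths $\ell:Q\to\mathbb R_{\ge0}$, the length of a path is the sum of $\ell$ over its edges, respectively its internal vertices, that lie in $Q$. We write $\dist_\ell(x,y)$ for the least length of an $x$--$y$ path. Linear programming duality gives the following well-known criterion; see~\cite{OK}.

\begin{lemma}\label{lem:duality}
Let $c:Q\to\mathbb R_{\ge0}$. A demand has a routing with load at most $c(z)$ on every $z\in Q$ if and only if
$\sum t_{xy}\dist_\ell(x,y)\le\sum_{z\in Q}c(z)\ell(z)$ for all $\ell:Q\to\mathbb R_{\ge0}$.
\end{lemma}

\section{Pieces}\label{sec:pieces}

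Let $G$ be simple and $0<\alpha\le1/2$. Call a nonempty set $U\subseteq V(G)$ \emph{$\alpha$-secluded} if $|\partial U|\le|U|^\alpha/2$. If $U$ is inclusion-minimal with this property, then $K=G[U]$ is an \emph{$\alpha$-piece} and the vertices of $X=\partial U$ are its \emph{terminals}. In this section and the next we write $n=|U|$ and $w=|X|$. The operator $\partial$ refers to $G$, while $\delta$, $N$, distances and bridges refer to $K$.

\begin{lemma}[Isoperimetry]\label{lem:iso}
Let $K$ be an $\alpha$-piece with $w\ge1$, let $A\subseteq U$, and put $a=|A|/n$. Then
\begin{align}
|X\cap A|&\le|N(A)\setminus X|+w\bigl(1-(1-a)^\alpha\bigr),\label{eq:link}\\
|\delta(A)|&\ge\tfrac w4\sqrt{\min\{a,1-a\}}.\label{eq:expand}
\end{align}
In particular, $K$ is connected.
\end{lemma}

\begin{proof}
We may assume $0<a<1$. Neither $A$ nor $U\setminus A$ is $\alpha$-secluded, and $w\le n^\alpha/2$. Hence
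\[
|\partial A|\ge wa^\alpha\qquad\text{and}\qquad|\partial(U\setminus A)|\ge w(1-a)^\alpha.
\]
As $\partial(U\setminus A)\subseteq(X\setminus A)\cup(N(A)\setminus X)$, the second inequality gives \eqref{eq:link}. The first gives $|X\cap A|+|\delta(A)|\ge wa^\alpha$. Combining this with \eqref{eq:link} and $|N(A)|\le|\delta(A)|$, we obtain
\[
2|\delta(A)|\ge w\bigl(a^\alpha+(1-a)^\alpha-1\bigr)\ge w\bigl(\sqrt a+\sqrt{1-a}-1\bigr).
\]
By symmetry suppose $a\le1/2$. Then $1-\sqrt{1-a}=a/(1+\sqrt{1-a})\le\sqrt a/2$, which proves \eqref{eq:expand}.
\end{proof}

Small sets expand much better than large ones in \eqref{eq:expand}. This removes the logarithmic loss that usually occurs in the next statement. The proof applies the random partition of C\u alinescu, Karloff and Rabani~\cite{CKR} at a sequence of scales.

\begin{lemma}[A large set of small diameter]\label{lem:ball}
There is an absolute constant $c_0$ with the following property. Let $K$ be an $\alpha$-piece with $w\ge1$, with nonnegative edge lengths $\ell$ of total $W$, and let $0<\theta\le1/2$. Then some set of at least $\theta n$ vertices has pairwise distances at most $c_0\theta^{1/4}W/w$.
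\end{lemma}

\begin{proof}
Assume $W>0$. For $i\ge0$ put $\theta_i=2^{-12i}\theta$ and $r_i=c_0\theta_i^{1/4}W/(2w)$, so that $r_{i+1}=r_i/8$. Let $V_i$ be the set of vertices whose closed ball of radius $r_i$ has at least $\theta_in$ vertices. Then $V_i=U$ for large $i$, and it suffices to show $V_0\ne\varnothing$.

Fix $i$ and choose a maximal set of \emph{centres} in $V_{i+1}$ at pairwise distances greater than $2r_{i+1}=r_i/4$. Their balls of radius $r_{i+1}$ are disjoint, so there are at most $1/\theta_{i+1}$ centres. Order them uniformly at random, choose $\rho\in[r_i/4,r_i/2]$ uniformly, and assign each vertex to the first centre within distance $\rho$, if there is one. The resulting clusters cover $V_{i+1}$ and have diameter at most $r_i$.

An edge $uv$ leaves a cluster only if the first centre within distance $\rho$ of $\{u,v\}$ is within distance $\rho$ of just one of $u,v$. For the centre that is $j$th closest to $\{u,v\}$, this requires that it precede the $j-1$ closer ones and that $\rho$ lie in an interval of length at most $\ell(uv)$. The probability of this is at most $4\ell(uv)/(jr_i)$. Hence, for some outcome, the clusters $P$ satisfy
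\[
\sum_P|\delta(P)|\le\frac{8W}{r_i}\bigl(1+\ln(1/\theta_{i+1})\bigr).
\]
A cluster $P$ containing a vertex outside $V_i$ has fewer than $\theta_in$ vertices, so \eqref{eq:expand} gives $|\delta(P)|\ge w|P|/(4n\sqrt{\theta_i})$. Consequently
\[
|V_{i+1}\setminus V_i|\le\frac{64n}{c_0}\,\theta_i^{1/4}\bigl(1+\ln(2^{12}/\theta_i)\bigr)=O\bigl(n\theta_i^{1/8}/c_0\bigr).
\]
If $c_0$ is a large absolute constant, these bounds sum to less than $n$, and so $V_0\ne\varnothing$.
\end{proof}

\section{Routing with spare capacity}\label{sec:routing}

We construct two routings in a piece. The first controls the vertex loads but may slightly overload edges. The second leaves room on the edges but ignores the vertices.

\begin{proposition}\label{prop:vertex}
For every integer $q\ge1$ and every $\eta>0$ there is $\alpha\in(0,1/2]$ such that the following holds in every $\alpha$-piece with $w\ge2$ and maximum degree at most $q$. Every demand on $X$ has a routing with load at most $\eta$ on each terminal, and at most $1+\eta$ on each other vertex and on each edge.
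\end{proposition}

\begin{proof}
Choose $\theta\in(0,1/2]$ with $c_0q\theta^{1/4}\le\eta$, and then $\alpha\in(0,1/2]$ with $8q\alpha\theta^{-3/2}\le\eta$. Suppose $a=|A|/n\le1-\theta$. Then $1-(1-a)^\alpha\le\alpha\ln\frac1{1-a}\le\alpha a/\theta$, while \eqref{eq:expand} gives $|N(A)|\ge wa\sqrt\theta/(4q)$. Thus \eqref{eq:link} yields
\begin{equation}\label{eq:nearlink}
|X\cap A|\le|N(A)\setminus X|+\tfrac\eta2|N(A)|.
\end{equation}

Let $\ell$ be nonnegative vertex lengths of total $\Lambda$. The edge lengths $\ell'(uv)=\ell(u)+\ell(v)$ have total at most $q\Lambda$. By Lemma~\ref{lem:ball} there is a set $R$ of at least $\theta n$ vertices with pairwise $\ell'$-distances at most $\eta\Lambda/w$. Let $d(v)$ be the minimum, over paths from $v$ to $R$, of the sum of $\ell$ over the vertices of the path other than $v$. Then
\[
\dist_\ell(x,y)\le d(x)+d(y)+\eta\Lambda/w.
\]
For $r\ge0$ the set $A_r=\{v:d(v)>r\}$ avoids $R$, so \eqref{eq:nearlink} applies to it. A vertex $v$ lies in $N(A_r)$ only if $d(v)\le r<d(v)+\ell(v)$. Integrating over $r$ gives
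\[
\sum_{x\in X}d(x)\le\sum_{v\in U\setminus X}\ell(v)+\tfrac\eta2\Lambda.
\]
Since $t(x)\le1$ and $\sum t_{xy}\le w/2$, it follows that $\sum t_{xy}\dist_\ell(x,y)\le\sum_{v\in U\setminus X}\ell(v)+\eta\Lambda$. Lemma~\ref{lem:duality} gives the vertex bounds. A path using an edge at $v$ either ends at $v$ or has $v$ as an internal vertex, which gives the edge bound.
\end{proof}

For the second routing we assign a partner to each terminal. Informally, whenever the distances from the terminals to some target nearly exhaust the total length, a typical terminal lies almost on a shortest path from its partner to the target. The assignment does not depend on the lengths.

\begin{lemma}[Partners]\label{lem:partners}
Let $K$ be an $\alpha$-piece with $w\ge2$. There is a map $p:X\to X$ without fixed points, under which every terminal has at most four preimages, with the following property. Let $\ell$ be nonnegative edge lengths of total $W$ that vanish on bridges, and let $d:U\to\mathbb R$ satisfy $|d(u)-d(v)|\le\ell(uv)$ on every edge. Then the nonnegative numbers
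\[
\err(x):=\dist_\ell(x,p(x))+d(x)-d(p(x))
\]
satisfy
\begin{equation}\label{eq:err}
\sum_{x\in X}\err(x)\le32\Bigl(W-\sum_{x\in X}d(x)+\frac wn\sum_{v\in U}d(v)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{A residual network.} Since $(1-a)^\alpha\ge1-a$, inequality \eqref{eq:link} gives $|X\cap A|-w|A|/n\le|\delta(A)|$ for all $A\subseteq U$. By the max-flow min-cut theorem there is a flow $\varphi$ on $K$, with $\varphi(u,v)=-\varphi(v,u)$ and $|\varphi|\le1$, whose net outflow at $v$ is $\mathbf 1_X(v)-w/n$. Choose one minimizing
\[
\sum_{e\in E(K)}\max\{|\varphi(e)|-\tfrac12,0\}^2.
\]
An edge is \emph{light} if it is a bridge or $|\varphi(e)|\le1/2$, and \emph{heavy} otherwise. Define a digraph $D$ on $U$ by taking both orientations of each light edge and orienting each heavy edge against the flow.

No heavy arc lies on a directed cycle of $D$. Such a cycle would be a cycle of $K$, and so would contain no bridge. Pushing a small amount $s$ of flow along it would keep $|\varphi|\le1$, lower the objective by $\Omega(s)$ on its heavy edges, and raise it by only $O(s^2)$ on its light edges.

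Suppose that $m(A)$ arcs of $D$ leave $A\subseteq U$. Each of the other $|\delta(A)|-m(A)$ edges of $\delta(A)$ carries more than $1/2$ out of $A$. Hence $|X\cap A|\ge\frac12(|\delta(A)|-m(A))-m(A)$, that is,
\begin{equation}\label{eq:residual}
|\delta(A)|\le2|X\cap A|+3m(A).
\end{equation}

\emph{The map.} We define $p(x)$ together with a directed walk $Q_x$ from $x$ to $p(x)$ in $D$. A \emph{cell} is a component of the spanning subgraph of light edges. In a cell with at least two terminals, take a closed walk traversing each edge of a spanning tree once in each direction, and cut it at one visit to each terminal. Let $Q_x$ be the segment starting at $x$, and let $p(x)$ be its end.

Call a terminal $x$ \emph{lonely} if its cell contains no other terminal. This cell is not all of $K$, and its boundary edges are heavy. There are at least two of them, since heavy edges are not bridges. The net outflow of the cell is less than $1$, so one of them carries flow into the cell, say from the vertex $u_x$. Let $R_x$ be a directed path in $D$ that starts at $x$, stays in the cell, and finally follows this edge to $u_x$. The paths $R_x$ are pairwise edge-disjoint. If $u_x\in A$, then $x\in A$ or $R_x$ meets $\delta(A)$. So \eqref{eq:residual} gives
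\[
|\{x\text{ lonely}:u_x\in A\}|\le|X\cap A|+|\delta(A)|\le3|X\cap A|+3m(A).
\]
By the integral max-flow min-cut theorem, we can choose for each lonely $x$ a directed path from $u_x$ to a terminal, so that every arc is used at most three times and at most three paths end at any terminal. Let $Q_x$ be $R_x$ followed by this path, and let $p(x)$ be its end. As $Q_x$ contains a heavy arc, $p(x)\ne x$.

Altogether each terminal has at most four preimages, and the walks $Q_x$ use each arc at most four times.

\emph{The inequality.} For an edge $e=uv$ put $\sigma(e)=\ell(e)-\varphi(u,v)(d(u)-d(v))\ge0$. The bracket in \eqref{eq:err} equals $\sum_e\sigma(e)$. We claim that every arc $(u,v)$ of $D$ satisfies
\begin{equation}\label{eq:arc}
\ell(uv)+d(u)-d(v)\le4\sigma(uv).
\end{equation}
On a bridge both sides vanish. Otherwise $-1\le\varphi(u,v)\le1/2$. If $d(u)\ge d(v)$, then $\sigma(uv)\ge\ell(uv)/2$ and the left side is at most $2\ell(uv)$. If $d(u)<d(v)$, then the left side is at most $\sigma(uv)$. This proves the claim.

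Summing the left side of \eqref{eq:arc} along $Q_x$ gives at least $\err(x)$. Each edge is used at most eight times in total, and \eqref{eq:err} follows.
\end{proof}

Given a partition of $X$ into \emph{groups}, call a demand \emph{admissible} if, for every group, the pairs meeting that group have total demand at most $7/4$.

\begin{proposition}\label{prop:edge}
Let $\varepsilon=10^{-6}$. There is an absolute constant $q_0$ such that the terminals of every $\alpha$-piece with $w\ge2$ can be partitioned into groups of size at most $q_0$ with the following property. Every admissible demand has a routing with load at most $1-\varepsilon$ on each edge that is not a bridge.
\end{proposition}

\begin{proof}
Put $c_1=c_0+32/\varepsilon$ and $q_0=\lceil6c_1/\varepsilon\rceil$. Neither depends on $\alpha$. If $w\le q_0$, use a single group, so that the total demand is at most $7/4$. By Menger's theorem any two vertices are joined by two paths whose only common edges are bridges. Using each with probability $1/2$ gives load at most $7/8$ on all other edges.

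Now let $w>q_0$ and take $p$ from Lemma~\ref{lem:partners}. Chv\'atal and Lov\'asz~\cite{CL} showed that every loopless digraph has an independent set that can be reached from each vertex in at most two steps. Thus there is $Y\subseteq X$ such that $p(Y)\cap Y=\varnothing$ and, for each $x\in X$, one of $x$, $p(x)$, $p(p(x))$ lies in $Y$. The sets $\{y\}\cup(p^{-1}(y)\cap Y)$ with $y\in p(Y)$ are disjoint and have size at most five. Pack these sets and the remaining terminals greedily into groups of size at most $q_0$, all but at most one of size at least $q_0/2$. There are at most $3w/q_0$ groups, so an admissible demand has
\begin{equation}\label{eq:total}
\sum t_{xy}\le6w/q_0\le\varepsilon w/c_1.
\end{equation}
Let $\ell$ be nonnegative edge lengths of total $W>0$ that vanish on bridges. By Lemma~\ref{lem:duality} we must show that $\Phi:=\sum t_{xy}\dist_\ell(x,y)$ is at most $(1-\varepsilon)W$.

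\emph{A central set.} Lemma~\ref{lem:ball} gives a set $R_0$ of at least $n/2$ vertices with diameter at most $c_0W/w$. Let $R$ consist of the vertices within distance $r_0=16W/(\varepsilon w)$ of $R_0$. Then $|U\setminus R|\le(\varepsilon/4)^2n$. Otherwise, by \eqref{eq:expand}, each of the sets $\{v:\dist_\ell(v,R_0)>r\}$ with $0\le r\le r_0$ would have more than $\varepsilon w/16$ boundary edges, and integration over $r$ would give total length greater than $W$.

Put $d(v)=\dist_\ell(v,R)$. As $R$ has diameter at most $c_1W/w$,
\begin{equation}\label{eq:viaR}
\dist_\ell(x,y)\le d(x)+d(y)+c_1W/w.
\end{equation}
For $r\ge0$ the set $A_r=\{v:d(v)>r\}$ has at most $(\varepsilon/4)^2n$ vertices, so $w|A_r|/n\le\varepsilon|\delta(A_r)|$ by \eqref{eq:expand}. Integrating, $\frac wn\sum_vd(v)\le\varepsilon W$. Write
\[
S=\sum_{x\in X}d(x),\qquad E=\sum_{x\in X}\err(x),\qquad W'=(1+\varepsilon)W.
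\]
Then \eqref{eq:err}, \eqref{eq:total} and \eqref{eq:viaR} give
\begin{equation}\label{eq:first}
0\le E\le32(W'-S)\qquad\text{and}\qquad\Phi\le S+\varepsilon W.
\end{equation}

\emph{The saving.} For each $y\in p(Y)$ select a preimage in $Y$ with the largest value of $d$, and let $Y'$ be the set of selected terminals. Every terminal reaches $Y$ in at most two applications of $p$, each member of $Y$ is reached from at most $1+4+16$ terminals, and $d(x)\le d(p(x))+\err(x)$. Hence
\begin{equation}\label{eq:selected}
S\le21\sum_{x\in Y}d(x)+5E\le84\sum_{x\in Y'}d(x)+5E.
\end{equation}
The pairs $\{x,y\}$ with $x\in Y'$ and $y=p(x)$ are disjoint. For these pairs we replace \eqref{eq:viaR} by the identity $\dist_\ell(x,y)=d(x)+d(y)-(2d(x)-\err(x))$. This gives $\Phi\le S+\varepsilon W-\sum_{x\in Y'}s_x$, where
\[
s_x=(1-t(x))\,d(x)+(1-t(y))\,d(y)+t_{xy}\,\bigl(2d(x)-\err(x)\bigr).
\]
The three coefficients $1-t(x)$, $1-t(y)$ and $t_{xy}$ are nonnegative. Their sum is $2-(t(x)+t(y)-t_{xy})$, which lies in $[1/4,2]$ because $x$ and $y$ belong to the same group. Each of them multiplies a number that is at least $d(x)-\err(x)$. Thus $s_x\ge d(x)/4-2\err(x)$, and \eqref{eq:selected} yields
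\begin{equation}\label{eq:second}
\Phi\le\tfrac{335}{336}S+3E+\varepsilon W.
\end{equation}

If $S\le(1-10^{-5})W'$, we bound $\Phi$ by \eqref{eq:first}. Otherwise \eqref{eq:first} shows that $S\le W'$ and $3E\le96\cdot10^{-5}W'$, and we use \eqref{eq:second}. In both cases $\Phi\le(1-10^{-5})W'+\varepsilon W\le(1-\varepsilon)W$.
\end{proof}

\section{Treewidth}\label{sec:treewidth}

With $\varepsilon$ and $q_0$ from Proposition~\ref{prop:edge}, define the absolute constants
\[
q=q_0+2,\qquad\tau=\frac1{2q},\qquad\gamma=\frac\tau4,\qquad\eta=\frac{\gamma\varepsilon}3,
\]
and let $\alpha$ be given by Proposition~\ref{prop:vertex} for $q$ and $\eta$. For $k\ge2$ put $M=\lceil(2k)^{1/\alpha}\rceil$ and choose $\lambda=O(\log k)$ so that
\begin{equation}\label{eq:lambda}
C_0\log(3M)\le\eta\lambda\qquad\text{and}\qquad3M(1+q)\exp(-\eta^2\lambda/6)<1.
\end{equation}

The induction needs a class that is closed under our replacements. Let $\mathcal G_k$ consist of the simple graphs of maximum degree at most $q$ whose vertex set can be partitioned into possibly empty parts, indexed by the nodes of a rooted tree, such that:
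\begin{enumerate}[label=(\roman*),nosep]
\item every node has at most two children;
\item parts at leaves have size at most $3M$, and other parts have size at most $k$;
\item for every node $s$, the union $V_s$ of the parts at $s$ and its descendants satisfies $|\partial V_s|\le k$.
\end{enumerate}

\begin{proposition}\label{prop:induction}
Every $G\in\mathcal G_k$ has a cycle basis $\Bas$ such that, for all edges $e$ and vertices $v$,
\begin{equation}\label{eq:hypothesis}
\ch_{\Bas}(e)\le\lambda\qquad\text{and}\qquad\sum_{f\ni v}\ch_{\Bas}(f)\le\bigl(3+\tau\deg_G(v)\bigr)\lambda.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|V(G)|$, the empty graph being trivial. It is enough to find a spanning family satisfying \eqref{eq:hypothesis}.

\emph{The replacement.} Let $s$ be a lowest node with $|V_s|\ge M$, or the root if there is no such node. Then $V_s$ is $\alpha$-secluded and $|V_s|\le3M$. Choose an $\alpha$-piece $K=G[U]$ with $U\subseteq V_s$, and define $X,n,w$ as before. By Theorem~\ref{thm:knauer} and \eqref{eq:lambda}, $K$ has a cycle basis $\Bas_K$ of congestion at most $\eta\lambda$. If $w=0$, we add $\Bas_K$ to a basis of $G-U$ given by induction. So assume $w\ge1$.

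Partition $X$ into groups as in Proposition~\ref{prop:edge}, using one group if $w=1$. For each group take a new vertex adjacent to its members, and join the new vertices in a path. This gives a tree $T$ of maximum degree at most $q$ in which every terminal is a leaf. Obtain $G'$ from $G$ by deleting $E(K)$ and $U\setminus X$ and adding $T$.

Since $|V(T)|\le2w<(2w)^{1/\alpha}\le n$, the graph $G'$ is smaller than $G$. It is simple, and no terminal has gained degree because $K$ is connected. The edges with an end outside $V_s$ are unchanged. Making $s$ a leaf, whose part is the modified set $V_s$, therefore shows that $G'\in\mathcal G_k$. Let $\Bas'$ be a basis of $\Z(G')$ that satisfies \eqref{eq:hypothesis} and consists of simple cycles.

\emph{The demand.} Each cycle of $\Bas'$ meets $E(T)$ in vertex-disjoint paths between terminals, which we call \emph{passes}. Let $\lambda t_{xy}$ be the total number of passes between $x$ and $y$. Then $\lambda t(x)$ is the charge of the edge of $T$ at $x$, so $t$ is a demand. Every pass with an end in a given group goes through the new vertex of that group. By \eqref{eq:hypothesis} there are at most $(3+\tau q)\lambda/2=7\lambda/4$ such passes, so $t$ is admissible.

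Each bridge of $K$ has at most one terminal on one of its sides. Otherwise two disjoint pairs of demand $1$ could be placed across it, contrary to Proposition~\ref{prop:vertex}. Hence bridges have load at most $1$ in every routing of $t$.

\emph{Rounding.} Independently for each pass, choose a path in $K$ with the same ends. Draw it from the routing of Proposition~\ref{prop:vertex} with probability $1-\gamma$, and from that of Proposition~\ref{prop:edge} with probability $\gamma$. (If $w=1$ there are no passes.) The second routing has load at most $1$ on every edge, and so at most $\deg_K(v)/2$ on a vertex $v$.

For each edge and each vertex of $K$, count the chosen paths using it, in the case of a vertex as an internal vertex. Each count is a sum of independent indicators with mean at most $2\lambda$. By the Chernoff bound it exceeds its mean by more than $\eta\lambda$ with probability at most $\exp(-\eta^2\lambda/6)$. By \eqref{eq:lambda} we can therefore fix the paths so that the counts are at most
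\begin{equation}\label{eq:counts}
\begin{aligned}
&(1+2\eta-\gamma\varepsilon)\lambda=(1-\eta)\lambda&&\text{on an edge that is not a bridge},\\
&(1+2\eta+\gamma\deg_K(v)/2)\lambda&&\text{on a vertex }v\in U\setminus X,\\
&(2\eta+\gamma\deg_K(v)/2)\lambda&&\text{on a terminal }v.
\end{aligned}
\end{equation}
At most $\lambda$ paths use any bridge.

For $C\in\Bas'$, let $\widehat C\in\Z(G)$ be the sum over $\F_2$ of $C\setminus E(T)$ and the paths chosen for the passes of $C$. Let $\Bas$ consist of all $\widehat C$ together with $\Bas_K$.

\emph{Spanning.} Let $Z\in\Z(G)$. The vertices of odd degree in $Z\setminus E(K)$ are terminals, and their number is even. As $T$ is connected, some $Z'\in\Z(G')$ has $Z'\setminus E(T)=Z\setminus E(K)$. Write $Z'$ as a sum of members $C$ of $\Bas'$. The sum of the corresponding $\widehat C$ agrees with $Z$ outside $K$, so it differs from $Z$ by an element of $\Z(K)$. Thus $\Bas$ spans $\Z(G)$.

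\emph{Charges.} Nothing changes at edges outside $K$ or at vertices outside $U$. The basis $\Bas_K$ avoids the bridges of $K$ and adds at most $\eta\lambda$ to its other edges. So all charges are at most $\lambda$.

Let $v\in U$ and $b=\deg_K(v)$. If $v\notin X$, then by \eqref{eq:counts} the charges at $v$ sum to at most $(2+4\eta+\gamma b+\eta b)\lambda\le(3+\tau b)\lambda$.

If $v\in X$, then $\deg_G(v)=\deg_{G'}(v)+b-1$, so the sum of the charges at $v$ is allowed to grow by $\tau(b-1)\lambda$. The paths ending at $v$ contribute at most the former charge of the edge of $T$ at $v$. If $b=1$, no other path and no member of $\Bas_K$ meets $v$. If $b\ge2$, the other paths and $\Bas_K$ contribute at most
\[
(4\eta+\gamma b+\eta b)\lambda\le(3\eta+\gamma)b\lambda\le\tau b\lambda/2\le\tau(b-1)\lambda.
\]
This proves \eqref{eq:hypothesis} for $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
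Take a rooted tree decomposition $(B_s)$ of $G$ of width at most $k$. By repeating bags we may assume that every node has at most two children, and that there are distinct nodes $s_e$, one for each edge $e$, such that $B_{s_e}$ contains both ends of $e$.

Define $\widetilde G$ on the pairs $(v,s)$ with $v\in B_s$. Join $(v,s)$ to $(v,s')$ when $s$ and $s'$ are adjacent, and join $(u,s_e)$ to $(v,s_e)$ for each edge $e=uv$. This graph is simple and has maximum degree at most four. Partitioning it by the second coordinate shows that $\widetilde G\in\mathcal G_{k+1}$. The edges of the first type form a forest whose contraction gives $G$. Hence $\bn(G)\le\bn(\widetilde G)=O(\log k)$ by Proposition~\ref{prop:induction}.
\end{proof}

\section{Excluded minors}\label{sec:minors}

We prove Theorem~\ref{thm:two} by layering, as in Baker~\cite{Baker} and DeVos et al.~\cite{DeVos}. The additional task is to keep track of the cycle space.

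A graph $\Gamma$ is \emph{$k$-near-embeddable} if, after deleting at most $k$ \emph{apex} vertices, it is an edge-disjoint union $\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_m$ with $m\le k$, where:
\begin{enumerate}[label=(\roman*),nosep]
\item $\Gamma_0$ is embedded in a closed surface of Euler genus at most $k$, and the \emph{vortices} $\Gamma_1,\dots,\Gamma_m$ are pairwise disjoint;
\item there are closed discs $\Delta_1,\dots,\Delta_m$ with disjoint interiors such that $\Delta_i$ meets $\Gamma_0$ exactly in $\Omega_i:=V(\Gamma_0)\cap V(\Gamma_i)$, which lies on its boundary;
\item each vortex $\Gamma_i$ has a path decomposition $(L_v)_{v\in\Omega_i}$, indexed in the order along this boundary, with $v\in L_v$ and $|L_v|\le k$.
\end{enumerate}
This property is preserved by deleting edges. In a tree decomposition, the \emph{adhesion sets} are the intersections of adjacent bags. The \emph{torso} at a node is the graph induced by its bag, with each incident adhesion set made into a clique.

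We use the structure theorem of Robertson and Seymour~\cite{RS} with the polynomial bounds of Gorsky, Seweryn and Wiederrecht.

\begin{theorem}[{\cite[Theorem~1.1]{GSW}}]\label{thm:structure}
For $t\ge2$ there is $k=t^{O(1)}$ such that every $K_t$-minor-free graph has a tree decomposition whose adhesion sets have size at most $k$ and whose torsos are $k$-near-embeddable.
\end{theorem}

The cited statement is phrased with clique-sums, and with surfaces in which $K_t$ does not embed, where we may assume $t\ge5$. Such surfaces have Euler genus $O(t^2)$. Cliques in the summands have polynomial size, for instance by part (a) of the next lemma, which bounds the adhesion sets.

We also use that a connected graph of Euler genus $g$ and diameter $D$ has treewidth less than $(2g+3)(D+1)$; see Dujmovi\'c, Morin and Wood~\cite[Sections~2 and~3]{DMW}.

\begin{lemma}\label{lem:layers}
Let $\Gamma$ be $k$-near-embeddable without apex vertices, where $k\ge1$. Its vertices can be given positive integer levels, differing by at most one along each edge, such that:
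\begin{enumerate}[label=(\alph*),nosep]
\item any eight consecutive levels induce a graph of treewidth $O(k^2)$;
\item the cycles contained in three consecutive levels span a subspace of codimension at most $k$ in $\Z(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all $\Omega_i$ are nonempty and that $m\ge1$, declaring a single vertex to be a vortex if necessary. Obtain $\Gamma^+$ from $\Gamma_0$ by drawing in each $\Delta_i$ a path of new edges through $\Omega_i$ in its order, and a new vertex $z_i$ adjacent to all of $\Omega_i$. Obtain $\Gamma^{++}$ by adding, in each face of $\Gamma^+$, a vertex adjacent to all vertices on that face, and then a root $\rho$ adjacent to all $z_i$. This graph is connected and has Euler genus at most $3k$.

For $v\in V(\Gamma_0)$, let $\lev(v)$ be its distance from $\rho$ in $\Gamma^{++}$ minus one. The vertices of each $\Omega_i$ have level $1$, and we give level $1$ to all other vortex vertices too.

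For (a), consider the levels $j,\dots,j+7$ with $j\ge1$. In $\Gamma^{++}$, contract the ball of radius $j$ around $\rho$ and delete the vertices at distance more than $j+8$ from $\rho$. The result has radius at most eight, and so has a tree decomposition of width $O(k)$. This settles $j>1$. For $j=1$ we use the usual treatment of vortices (compare~\cite{Grohe}) and replace each $v\in\Omega_i$ by $L_v$ in every bag. The result is a tree decomposition, because the vertices $v$ for which $L_v$ contains a given vertex form a subpath of the path added through $\Omega_i$. It covers the vortices and has width $O(k^2)$.

For (b), map $Z\in\Z(\Gamma)$ to $Z^+\in\Z(\Gamma^+)$ by replacing each $Z\cap E(\Gamma_i)$, $i\ge1$, with the edges from $z_i$ to its vertices of odd degree. This map is linear. The first homology of the surface over $\F_2$ has dimension at most $k$. Hence the $Z$ for which $Z^+$ is null-homologous form a subspace of codimension at most $k$.

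For such a $Z$, the set $Z^+$ is a sum of boundaries, modulo two, of faces of $\Gamma^+$. If a face is incident with no new edge, its boundary is an element of $\Z(\Gamma_0)$ within three consecutive levels. Subtract from $Z$ the boundaries of this type that occur in the sum. Every remaining edge belongs to a vortex or lies on a face incident with a vertex of some $\Omega_i$. So the remainder lies within the levels $1,2,3$.
\end{proof}

The next lemma adds the apex vertices, together with further vertices that will represent the parts of the graph below a torso. The use of a common spanning forest follows~\cite{Bazargani,GG}.

\begin{lemma}\label{lem:torso}
Let $J$ be a connected graph and $I\subseteq V(J)$ an independent set. Let $\Gamma$ be the simple graph on $V(J)\setminus I$ in which two vertices are adjacent if they are adjacent in $J$ or have a common neighbour in $I$. If $\Gamma$ is a subgraph of a $k$-near-embeddable graph, then $J$ has connected spanning subgraphs $J_1,J_2$ of treewidth $O(k^2)$ with $\Z(J)=\Z(J_1)+\Z(J_2)$.
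\end{lemma}

\begin{proof}
Let $A$ be the set of apex vertices in $\Gamma$, and put $J'=J-A$ and $\Gamma'=\Gamma-A$. After adding isolated vertices, Lemma~\ref{lem:layers} applies to $\Gamma'$. For each $z\in I$ that is not isolated in $J'$, fix an edge $f_z$ of $J'$ from $z$ to a vertex $\pi(z)$, and set $\lev(z)=\lev(\pi(z))$. The other vertices of $I$ get level $1$. For $v\in V(\Gamma')$ put $\pi(v)=v$ and $f_v=0$.

Extend $\pi$ linearly to edge sets by sending an edge $xy$ of $J'$ to the edge $\pi(x)\pi(y)$ of $\Gamma'$, or to $0$ if $\pi(x)=\pi(y)$. In the other direction, let $\iota$ be a linear map sending each edge of $\Gamma'$ to a path of $J'$ with the same ends that is either a single edge or has one internal vertex, lying in $I$. Both maps send cycle spaces to cycle spaces.

For an edge $e=xy$ of $J'$, the vector $e^*=e+f_x+f_y+\iota\pi(e)$ belongs to $\Z(J')$. For $Z\in\Z(J')$ all degrees are even, so
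\[
Z=\iota\pi(Z)+\sum_{e\in Z}e^*.
\]
Levels differ by at most one along the edges of $J'$. Hence each $e^*$ lies within five consecutive levels, and so does the image under $\iota$ of any cycle within three consecutive levels. By Lemma~\ref{lem:layers}(b), the cycles within five consecutive levels span a subspace of codimension at most $k$ in $\Z(J')$.

Let $J_1$ initially be the spanning subgraph of $J'$ with the edges whose ends have the same value of $\lfloor\lev/8\rfloor$. Define $J_2$ likewise using $\lfloor(\lev+4)/8\rfloor$. Every cycle within five consecutive levels lies in one of them. Both have treewidth $O(k^2)$ by Lemma~\ref{lem:layers}(a), since the neighbours of each vertex of $I$ form a clique of $\Gamma'$.

Add edges between different components of $J_1$, one at a time, until it contains a maximal spanning forest $F$ of $J'$. This creates no cycle. The fundamental cycles of $F$ span $\Z(J')$, so after adding at most $k$ further edges to $J_1$ we have $\Z(J')=\Z(J_1)+\Z(J_2)$. Now add $A$ and all edges meeting it to $J_1$. Then $J_1$ is connected and spanning, and its treewidth is still $O(k^2)$. Every edge outside $J_1$ has its fundamental cycle in $J'$, so $\Z(J)=\Z(J_1)+\Z(J')=\Z(J_1)+\Z(J_2)$. Finally, make $J_2$ connected and spanning without creating cycles.
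\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $G$ is connected. Root the tree decomposition $(B_s)$ of Theorem~\ref{thm:structure}. We first pass to connected vertex sets, as in the sane decompositions of Boja\'nczyk and Pilipczuk~\cite{BP}.

For a nonempty connected set $D\subseteq V(G)$, let $s(D)$ be the highest node whose bag meets $D$. The \emph{children} of $D$ are the vertex sets of the components of $G[D\setminus B_{s(D)}]$. Let $\mathcal D$ be the family generated from $V(G)$ by taking children.

We claim that $N(D)\subseteq B_{s(D)}$ and $|N(D)|\le k$ for all $D\in\mathcal D$. This is clear for $V(G)$. If it holds for $D$ and $D'$ is a child, then $N(D')\subseteq B_{s(D)}$, and $s(D')$ is a proper descendant of $s(D)$. Each vertex of $N(D')$ also occurs in a bag at or below $s(D')$, and hence in every bag between $s(D)$ and $s(D')$. This proves the claim, and shows that $N(D')$ is a clique in the torso at $s(D)$.

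Let $J^D$ arise from $G[D]$ by contracting each child to a vertex, deleting the edges inside the children and keeping parallel edges. Lemma~\ref{lem:torso} applies with $I$ the set of contracted vertices, and gives $J_1^D$ and $J_2^D$. The sets $E(J^D)$ partition $E(G)$. Let $G_i$ be the spanning subgraph of $G$ with edge set $\bigcup_{D\in\mathcal D}E(J_i^D)$, and let $N_i(D)$ be the neighbourhood of $D$ in $G_i$. We prove the following for all $D\in\mathcal D$, by induction on $|D|$.
\begin{enumerate}[label=(\arabic*),nosep]
\item Each $G_i[D]$ is connected, and $\Z(G[D])=\Z(G_1[D])+\Z(G_2[D])$.
\item The graph on $D\cup N_i(D)$ formed by the edges of $G_i$ meeting $D$ has a tree decomposition of width $O(k^3)$ in which some bag contains $N_i(D)$.
\end{enumerate}

For (1), connectivity follows from that of $J_i^D$ and of $G_i[D']$ for the children $D'$. The latter also shows that every element of $\Z(J_i^D)$ extends to an element of $\Z(G_i[D])$ by adding edges inside the children. Hence each $Z\in\Z(G[D])$ agrees on $E(J^D)$ with an element of $\Z(G_1[D])+\Z(G_2[D])$. The difference lies in $\sum_{D'}\Z(G[D'])$, and induction applies.

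For (2), take a tree decomposition of $J_i^D$ of width $O(k^2)$. In every bag, replace each contracted vertex by its at most $k$ neighbours in $J_i^D$, and add $N_i(D)$. The new bags have size $O(k^3)$, and each vertex still occupies a subtree. For each child $D'$, one of these bags contains $N_i(D')$. Attach the decomposition for $D'$ there, by a bag containing $N_i(D')$. The bags of the attached decompositions are not enlarged, so the bound on the width is uniform.

The case $D=V(G)$ is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:two} with $t=h(G)+1$. The union of cycle bases of $G_1$ and $G_2$ spans $\Z(G)$. By Theorem~\ref{thm:tw}, $\bn(G)\le\bn(G_1)+\bn(G_2)=O(\log t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hereditary}]
The upper bound follows from Theorem~\ref{thm:main}. Put $h=h(G)$. If $h=3$, then $G$ has a cycle and $\bn(G)\ge1$. For $h\ge4$ there is a simple cubic graph $Q$ with at most $h$ vertices and girth $\Omega(\log h)$~\cite{ES}. A cycle basis of $Q$ has more than $|E(Q)|/3$ members, so averaging over the edges gives $\bn(Q)=\Omega(\log h)$. Since $Q$ is a minor of $G$, it arises from a subgraph $H\subseteq G$ by contracting a forest, and $\bn(H)\ge\bn(Q)$.
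\end{proof}

\section{Regular matroids}\label{sec:matroids}

Knauer~\cite{Knauer} also bounds the basis number of a regular matroid logarithmically in its size, its rank and the dimension of its cycle space. Our replacement argument is specific to graphs and does not improve these results for general regular matroids. Cographic matroids have basis number at most two, which suggests the following analogue of Theorem~\ref{thm:main}.

\begin{question}
Does every regular matroid without an $M(K_t)$ minor have basis number $O(\log t)$?
\end{question}

\subsection*{Statement of AI use}
The proofs and the text of this manuscript were produced by an AI system. They have not been independently refereed.

\begin{thebibliography}{99}

\bibitem{Baker}
B.~S. Baker, \emph{Approximation algorithms for NP-complete problems on planar graphs}, J. ACM \textbf{41} (1994), 153--180.

\bibitem{BS}
J.~A. Banks and E.~F. Schmeichel, \emph{The basis number of the $n$-cube}, J. Combin. Theory Ser. B \textbf{33} (1982), 95--100.

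\bibitem{Bazargani}
S.~Bazargani, T.~Biedl, P.~Bose, A.~Maheshwari, and B.~Miraftab, \emph{The basis number of 1-planar graphs}, Ann. Comb. (2026), arXiv:2412.18595.

\bibitem{BP}
M.~Boja\'nczyk and M.~Pilipczuk, \emph{Definability equals recognizability for graphs of bounded treewidth}, Proc. LICS 2016, 407--416.

\bibitem{CKR}
G.~C\u alinescu, H.~Karloff, and Y.~Rabani, \emph{Approximation algorithms for the 0-extension problem}, SIAM J. Comput. \textbf{34} (2005), 358--372.

\bibitem{CKS}
C.~Chekuri, S.~Khanna, and F.~B. Shepherd, \emph{Multicommodity flow, well-linked terminals, and routing problems}, Proc. STOC 2005, 183--192.

\bibitem{CL}
V.~Chv\'atal and L.~Lov\'asz, \emph{Every directed graph has a semi-kernel}, Hypergraph Seminar, Lecture Notes in Math. 411, Springer, 1974, p.~175.

\bibitem{DeVos}
M.~DeVos, G.~Ding, B.~Oporowski, D.~P. Sanders, B.~Reed, P.~Seymour, and D.~Vertigan, \emph{Excluding any graph as a minor allows a low tree-width 2-coloring}, J. Combin. Theory Ser. B \textbf{91} (2004), 25--41.

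\bibitem{DMW}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood, \emph{Layered separators in minor-closed graph classes with applications}, J. Combin. Theory Ser. B \textbf{127} (2017), 111--147.

\bibitem{ES}
P.~Erd\H os and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem{FH}
M.~Freedman and M.~B. Hastings, \emph{Building manifolds from quantum codes}, Geom. Funct. Anal. \textbf{31} (2021), 855--894.

\bibitem{GG}
C.~Geniet and U.~Giocanti, \emph{Basis number of graphs excluding minors}, 2026, arXiv:2601.05195.

\bibitem{GSW}
M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht, \emph{Polynomial bounds for the Graph Minor Structure Theorem}, 2025, arXiv:2504.02532.

\bibitem{Grohe}
M.~Grohe, \emph{Local tree-width, excluded minors, and approximation algorithms}, Combinatorica \textbf{23} (2003), 613--632.

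\bibitem{Knauer}
K.~Knauer, \emph{Logarithmic basis number of graphs and regular matroids}, 2026, arXiv:2609.02080.

\bibitem{LM}
F.~Lehner and B.~Miraftab, \emph{Sparse cycle bases for graphs with bounded genus}, European J. Combin. \textbf{135} (2026), 104371.

\bibitem{LR}
T.~Leighton and S.~Rao, \emph{Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}, J. ACM \textbf{46} (1999), 787--832.

\bibitem{LPS}
Y.~Long, S.~Pettie, and T.~Saranurak, \emph{Deterministic edge-fault-tolerant connectivity labeling schemes with nearly optimal label size}, 2026, arXiv:2609.09031.

\bibitem{MacLane}
S.~Mac Lane, \emph{A combinatorial condition for planar graphs}, Fund. Math. \textbf{28} (1937), 22--32.

\bibitem{MMY}
B.~Miraftab, P.~Morin, and Y.~Yuditsky, \emph{Basis number and pathwidth}, 2026, arXiv:2601.14095.

\bibitem{OK}
K.~Onaga and O.~Kakusho, \emph{On feasibility conditions of multicommodity flows in networks}, IEEE Trans. Circuit Theory \textbf{18} (1971), 425--429.

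\bibitem{Racke}
H.~R\"acke, \emph{Minimizing congestion in general networks}, Proc. FOCS 2002, 43--52.

\bibitem{RT}
P.~Raghavan and C.~D. Thompson, \emph{Randomized rounding: a technique for provably good algorithms and algorithmic proofs}, Combinatorica \textbf{7} (1987), 365--374.

\bibitem{RS}
N.~Robertson and P.~D. Seymour, \emph{Graph minors. XVI. Excluding a non-planar graph}, J. Combin. Theory Ser. B \textbf{89} (2003), 43--76.

\bibitem{Schmeichel}
E.~F. Schmeichel, \emph{The basis number of a graph}, J. Combin. Theory Ser. B \textbf{30} (1981), 123--129.

\end{thebibliography}

\end{document}
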